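\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Improved bounds on $s$-distance sets with strength $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nozaki and Suda showed that an $s$-distance set in $S^{m-1}$ with strength $t$, where $s-1\le t\le 2s-2$, misses the absolute bound by at least the dimension of the space of spherical harmonics of degree $t-s+1$. For fixed $s$, this saving has order $m^{t-s+1}$.

We prove two stronger bounds, explicit for all $m$ and $s$. The first saves order $m^{\lfloor t/2\rfloor}$ for every $t<2s$, and it has a version for projective spaces. The second needs no assumption on the strength. It says that an $s$-distance set has at most $\binom{m+s-1}{s}$ points, plus one correction term for each pair of equal consecutive Gegenbauer coefficients of its annihilator polynomial. Apart from such coincidences, this extends the Nozaki--Suda bound for $Q$-polynomial schemes to sets carrying no scheme, and saves the optimal order $m^{s-1}$. The main tool is the splitting of spinor-valued harmonics into monogenic parts.
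\end{abstract}

\section{Introduction}
The two absolute bounds of Delsarte, Goethals and Seidel \cite{DGS} relate the size of a finite set $X\subset S^{m-1}$, $m\ge2$, to its strength and to its number of distances. The set $X$ is a $t$-design if every homogeneous harmonic polynomial of degree $1,\dots,t$ sums to zero over $X$, and the largest such $t\geq0$ is its strength. It is an $s$-distance set if the set $A(X)$ of inner products of distinct points has $s\ge1$ elements. Put
\[
g_k=\binom{m+k-2}{k},\qquad h_k=g_k+g_{k-1},\qquad L(t)=\sum_{i=0}^t g_{\lfloor i/2\rfloor},
\]
where all three are $0$ for negative arguments. Then $h_k$ is the dimension of the space of spherical harmonics of degree $k$, and
\[
L(2e)=h_0+\dots+h_e,\qquad L(2e+1)=2\binom{m+e-1}{e}.
\]
For an $s$-distance set with strength $t$, the two bounds read $L(t)\le|X|\le L(2s)$, and $t\le 2s$.

Generalizing a consequence of \cite{CGS,Neu} for strongly regular graphs, Nozaki and Suda \cite{NS} proved that
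\begin{equation}\label{NS1}
|X|\le L(2s)-h_{t-s+1}\qquad(s-1\le t\le 2s-2).
\end{equation}
Their argument involves the expansion
\[
\prod_{\alpha\in A(X)}\frac{z-\alpha}{1-\alpha}=\sum_{k=0}^sf_k\Phi_k(z)
\]
in Gegenbauer polynomials, normalized by $\Phi_k(1)=h_k$. They remark that further terms $h_k$ with $k\le t/2$ could be subtracted if one knew that $f_k\ne1/|X|$. For the embedding of a $Q$-polynomial scheme of class $s$ whose Krein parameters satisfy $a_0^*=\dots=a_l^*=0\ne a_{l+1}^*$, they obtained
\begin{equation}\label{NS2}
|X|\le\binom{m+s-1}{s}+\binom{m+2l-s}{2l+1-s},
\end{equation}
and equality forces $X$ to be a $(2l+2)$-design. Here and below, a binomial coefficient with negative lower entry is $0$.

Several related results are known. Nozaki and Shinohara \cite{NSh} proved $|X|\le\sum_{f_k>0}h_k$; see also \cite{MN}. The bounds in \cite{BM,DM} assume that $\sum_{\alpha\in A(X)}\alpha$ is nonnegative or zero, so that $f_{s-1}\le0$. None of these improves $L(2s)$ when all $f_k$ are positive. Xu, Xu and Yu \cite{XXY} extended the antipodal version of \eqref{NS1} to even $s$. For two-distance sets and equiangular lines, sharper results that use integrality are in \cite{GY,DLY}.

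In this paper we prove the following bounds for an $s$-distance set with strength $t$. First,
\begin{equation}\label{I1}
|X|\le L(2s)-L(t)+L(2t-2s)
\end{equation}
whenever $t\le4m-13$ or $t\ge2s-4$. For $t\le 2s-2$, this subtracts all the terms $h_k$ with $t-s+1\le k\le t/2$, with no hypothesis on the $f_k$, and one more term when $t$ is odd. Theorem \ref{main1} gives a bound for all $m,s,t$ without restriction. It is strictly better than \eqref{NS1} for $s-1\le t\le 2s-3$, and equal to it for $t=2s-2$, where \eqref{NS1} is attained.

Secondly, for all $m$, $s$ and $t$,
\begin{equation}\label{I2}
|X|\le\binom{m+s-1}{s}+\sum_{k:\,f_k=f_{k+1}>0}g_k .
\end{equation}
If $t\geq s-1$, this can be sharpened to
\begin{equation}\label{I3}
|X|\le\binom{m+s-1}{s}+\binom{m+t-s-2}{t-s-1}+\sum_{\substack{t-s+2\le k\le s-1\\ f_k=f_{k+1}>0}}g_k .
\end{equation}
If every possible term occurs in the last sum, then \eqref{I3} is \eqref{NS1}. If none occurs, it is \eqref{NS2} with $t$ in place of $2l+2$, although $X$ need not carry a scheme. The largest term $g_{s-1}$ can occur only if the inner products add up to exactly $-s/(m+2s-2)$.

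For instance, let $m=24$ and $s=t=6$. The absolute bound is lowered by $24$ in \eqref{NS1}, by $2899$ in \eqref{I1}, and by $98280$ in \eqref{I3} if the last sum is empty. Section \ref{secEx} gives sets attaining the new bounds, including one with $t=2s-1$, and states what is left open.

\section{Preliminaries}

\subsection{Two-point-homogeneous spaces}
Let $M$ be a sphere, or a projective space over the reals, complex numbers, quaternions or octonions, with invariant probability measure $\mu$. We use the following standard facts; see \cite{DGS} and \cite[Section 2]{NS}.

The real space $L^2(M)$ is an orthogonal sum of spaces $V_0,V_1,\dots$ of dimensions $h_0,h_1,\dots$, and $V_0$ consists of the constants. The reproducing kernel of $V_k$ is $\Phi_k(\tau(x,y))$. Here $\tau$ is a decreasing function of the distance with $\tau(x,x)=1$, and $\Phi_k$ is a polynomial of degree $k$ with positive leading coefficient and $\Phi_k(1)=h_k$. On the sphere, $\tau$ is the inner product. Moreover
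\begin{equation}\label{lin}
\Phi_i\Phi_k=\sum_{l=0}^{i+k}c_{i,k}^l\Phi_l,\qquad c_{i,k}^l\ge0,\quad c_{i,k}^0=h_k\delta_{i,k},\quad c_{i,k}^{i+k}>0 .
\end{equation}
We write $N_k=h_0+\dots+h_k$, with $N_k=0$ for $k<0$. On the sphere $N_k=L(2k)$.

We also use functions with values in $\mathbb R^d$. Let $V_k^d$ be the space of those whose coordinates lie in $V_k$. We write $(\,,)$ for the Euclidean inner product, $\langle u,v\rangle=\int_M(u,v)\,d\mu$, and $\|u\|^2=\langle u,u\rangle$.

\subsection{Distance sets and $t$-designs}
Let $X\subset M$ be finite, $n=|X|$, and $A(X)=\{\tau(x,y)\mid x,y\in X,\ x\ne y\}$. For $\varphi,\psi:X\to\mathbb R^d$ put $[\varphi,\psi]=\sum_{x\in X}(\varphi(x),\psi(x))$. The numbers
\[
b_l=\sum_{x,y\in X}\Phi_l(\tau(x,y))
\]
are nonnegative, and $b_0=n^2$. The set $X$ has strength $t$ if $b_1=\dots=b_t=0<b_{t+1}$. In that case
\begin{equation}\label{exact}
[u,v]=n\langle u,v\rangle\qquad(u\in V_k^d,\ v\in V_l^d,\ k+l\le t).
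\end{equation}

If $|A(X)|=s$, then $t\le2s$, and we write
\[
F(z)=\prod_{\alpha\in A(X)}\frac{z-\alpha}{1-\alpha}=\sum_{k=0}^sf_k\Phi_k(z),\qquad f_{s+1}=0 .
\]
Note that $f_s>0$. For $\varphi:X\to\mathbb R^d$, define
\[
\varphi_k=\sum_{x\in X}\Phi_k(\tau(x,\cdot))\,\varphi(x)\in V_k^d .
\]
The reproducing property gives
\begin{equation}\label{rep}
\langle\varphi_k,u\rangle=[\varphi,u]\qquad(u\in V_k^d).
\end{equation}
Since $F(\tau(x,y))=\delta_{x,y}$ for $x,y\in X$, we have
\begin{equation}\label{pars}
[\varphi,\psi]=\sum_{k=0}^sf_k\langle\varphi_k,\psi_k\rangle .
\end{equation}

\subsection{Spherical monogenics}\label{secMono}
Let $M=S^{m-1}$. Fix real symmetric $d\times d$ matrices $\gamma_1,\dots,\gamma_m$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{i,j}I$. For example, take $d=2^m$ and
\[
\gamma_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(m-i)} .
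\]
Put $\gamma(x)=\sum_ix_i\gamma_i$ and $\partial=\sum_i\gamma_i\,\partial/\partial x_i$. Then $\partial^2$ is the Laplacian. For $x\in S^{m-1}$, the matrix $\gamma(x)$ is a symmetric involution, so multiplication by $\gamma$ preserves $\langle\,,\rangle$.

Let $\mathcal M_k$ be the space of homogeneous polynomial maps $p:\mathbb R^m\to\mathbb R^d$ of degree $k$ with $\partial p=0$, and let $\mathcal M_{-1}=0$. The next lemma is classical in Clifford analysis \cite{DSS}. We include its short proof.

\begin{lemma}\label{mono}
There is an orthogonal decomposition $V_k^d=\mathcal M_k\oplus\gamma\mathcal M_{k-1}$, and $\dim\mathcal M_k=dg_k$.
\end{lemma}
\begin{proof}
The case $k=0$ is clear, so let $k\ge1$. For $q$ homogeneous of degree $k-1$, Euler's identity gives
\[
\partial(\gamma q)+\gamma\,\partial q=(m+2k-2)q .
\]
Thus $\partial(\gamma q)=(m+2k-2)q$ for $q\in\mathcal M_{k-1}$, and $\gamma q$ is harmonic. The elements of $\mathcal M_k$ are harmonic too. Conversely, if $u\in V_k^d$, then $q=\partial u/(m+2k-2)$ lies in $\mathcal M_{k-1}$, and $u-\gamma q\in\mathcal M_k$.

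Let $p\in\mathcal M_k$ and $q\in\mathcal M_{k-1}$. By the divergence theorem, $\langle p,\gamma q\rangle$ is a multiple of the integral of $(\partial p,q)+(p,\partial q)=0$ over the unit ball. Hence the sum is orthogonal. The dimension follows by induction from $h_k=g_k+g_{k-1}$.
\end{proof}

\section{Bounds on $s$-distance sets with strength $t$}
In this section $X\subset M$ is an $s$-distance set with strength $t$, $n=|X|$, and $e=\lfloor t/2\rfloor$. The first lemma refines the computations in \cite[Theorem 6.5]{DGS} and \cite[Section 2]{NS}.

\begin{lemma}\label{coef}
Let $0\le k\le s$.
\begin{enumerate}
\item If $k\le t-s$, then $f_k=1/n$.
\item If $t-s+1\le k\le t+1$, and $f_i>0$ for all $t+1-k\le i\le s$, then $f_k<1/n$.
\end{enumerate}
In particular, $f_{t-s+1}<1/n$ if $s-1\le t\le2s-1$.
\end{lemma}
\begin{proof}
The sum of $F(\tau(x,y))\Phi_k(\tau(x,y))$ over $X\times X$ is $nh_k$. Expanding by \eqref{lin} and using $b_1=\dots=b_t=0$, we get
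\begin{equation}\label{trace}
nh_k(1-nf_k)=\sum_{i=0}^sf_i\sum_{l=t+1}^{i+k}c_{i,k}^lb_l .
\end{equation}
Only indices $i\ge t+1-k$ contribute. In case (1) there are none. In case (2) every term is nonnegative, and the term with $i=t+1-k$, $l=t+1$ is positive. The last assertion follows from $f_s>0$.
\end{proof}

The case $U=0$ of the next lemma is the bound of \cite{NSh,MN}. The lemma lets us add the saving from nonpositive coefficients to the saving from the design property.

\begin{lemma}\label{key}
Let $d\ge1$, and let $U$ be a subspace of $\bigoplus_{0<f_k<1/n}V_k^d$ such that $[u,u]=n\|u\|^2$ for all $u\in U$. If $\varphi:X\to\mathbb R^d$ satisfies $\sum_{f_k>0}\varphi_k\in U$, then $\varphi=0$. Consequently
\[
n\le\sum_{k:\,f_k>0}h_k-\frac{\dim U}{d}.
\]
\end{lemma}
\begin{proof}
Put $u=\sum_{f_k>0}\varphi_k$. By \eqref{rep} and the Cauchy--Schwarz inequality,
\[
\|u\|^2=[\varphi,u]\le[\varphi,\varphi]^{1/2}\sqrt n\,\|u\|,
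\]
so $\|u\|^2\le n[\varphi,\varphi]$. By \eqref{pars},
\[
[\varphi,\varphi]\le\sum_{k:\,f_k>0}f_k\|\varphi_k\|^2 .
\]
Since $u\in U$, only indices with $f_k<1/n$ contribute on the right. If $u\ne0$, the right side is therefore less than $\|u\|^2/n$, a contradiction. Hence $u=0$, and then $[\varphi,\varphi]\le0$, so $\varphi=0$.

Thus $\varphi\mapsto\sum_{f_k>0}\varphi_k$ embeds a space of dimension $nd$ in $\bigl(\bigoplus_{f_k>0}V_k^d\bigr)/U$.
\end{proof}

\begin{theorem}\label{general}
Let $X$ be an $s$-distance set with strength $t$ in $M$.
\begin{enumerate}
\item If $f_j>0$ for all $t/2<j\le s$, then $|X|\le N_s-N_e+N_{t-s}$.
\item Otherwise, let $j$ be the largest index at most $s$ with $f_j\le0$. Then $t/2<j<s$ and $|X|\le N_s-h_j-N_{t-j}+N_{t-s}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $a=e$ in case (1) and $a=t-j$ in case (2). In both cases $t-s\le a\le t/2$, and $f_i>0$ for $t+1-a\le i\le s$. Let $K$ be the set of integers $k\ge0$ with $t-s+1\le k\le a$. By Lemma \ref{coef}, $f_k<1/n$ for all $k\in K$.

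Let $U$ be the sum of the $V_k$ with $k\in K$ and $f_k>0$. By \eqref{exact}, Lemma \ref{key} applies with $d=1$. Each $k\in K$ either has $f_k\le0$ or contributes $h_k$ to $\dim U$. Hence the lemma lowers $N_s$ by at least $\sum_{k\in K}h_k=N_a-N_{t-s}$. In case (2), the index $j\notin K$ lowers it by a further $h_j$.
\end{proof}

Our first main result is the following.

\begin{theorem}\label{main1}
Let $X$ be an $s$-distance set with strength $t$ in $S^{m-1}$. Let $L^*$ be the smallest of the numbers
\[
L(t)\qquad\text{and}\qquad h_j+L(2t-2j)\quad(t/2<j<s).
\]
Then
\[
|X|\le L(2s)-L^*+L(2t-2s).
\]
If $t\le4m-13$ or $t\ge2s-4$, then $L^*=L(t)$, so that \eqref{I1} holds.
\end{theorem}
\begin{proof}
The inequality follows from Theorem \ref{general}, except when $t=2e+1$ and $f_j>0$ for all $e<j\le s$. In that case $e+1\le s$, and Lemma \ref{coef} gives $0<f_{e+1}<1/n$. With $K$ as in the previous proof and $d$ as in Section \ref{secMono}, put
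\[
U=\gamma\mathcal M_e\oplus\bigoplus_{k\in K,\ f_k>0}V_k^d .
\]
An element of $U$ has the form $u=\gamma q+v$ with $q$ and $v$ of degree at most $e$. On the sphere,
\[
(u,u)=(q,q)+2(\gamma q,v)+(v,v),
\]
which has degree at most $t$. Hence $[u,u]=n\|u\|^2$. Lemmas \ref{mono} and \ref{key} now lower the bound of Theorem \ref{general}(1) by $g_e=L(t)-L(2e)$, as required.

For the last assertion write $j=e+w$ with $w\ge1$. We must show that
\[
h_{e+w}\ge R_w:=L(t)-L(2t-2j).
\]
The sequence $g_k$ is nondecreasing, and $R_w$ consists of at most the last $2w$ terms of $L(t)$. So
\[
R_w\le2(g_e+g_{e-1}+\dots+g_{e-w+1}).
\]
If $t\ge2s-4$, only $w=1$ can occur, and $h_{e+1}\ge2g_e\geq R_1$.

If $t\le4m-13$, then $g_k/g_{k-1}=1+(m-2)/k\ge3/2$ for $1\le k\le e+3$. For $w=1,2,3$ and $w\ge4$ respectively, we obtain
\[
\frac{R_w}{g_e}\le2,\ \frac{10}3,\ \frac{38}9,\ 6
\qquad\text{and}\qquad
\frac{h_{e+w}}{g_e}\ge\frac52,\ \frac{15}4,\ \frac{45}8,\ \frac{27}4 .
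\]
This completes the proof.
\end{proof}

\begin{remark}
In every dimension, Theorem \ref{main1} lowers $L(2s)$ by at least $h_{\lfloor t/2\rfloor}$ when $t\le2s-2$. If $s-1\le t\le 2s-3$, it also lowers \eqref{NS1} strictly. Indeed, put $k=t-s+1$. Then $L(t)-L(2t-2s)\ge h_k+g_k$, and $h_j+L(2t-2j)-L(2t-2s)\ge h_j+h_k$ for $j<s$.
\end{remark}

An antipodal set $X=-X$ has odd strength. For such sets, the bounds of \cite{NS} and \cite[Theorem 1.1]{XXY} subtract the single term $2h_{t-s+2}$ from $2\binom{m+s-2}{s-1}$. The same method as above gives more.

\begin{corollary}
Let $X\subset S^{m-1}$ be an antipodal $s$-distance set with strength $t=2e+1$. Let $K$ be the set of $k\ge0$ with $t-s+2\le k\le e$ and $k\equiv s-1\pmod2$. Then
\[
|X|\le2\binom{m+s-2}{s-1}-2\min\Bigl\{\sum_{k\in K}h_k,\ h_{e+2}\Bigr\}.
\]
\end{corollary}
\begin{proof}
Let $Y$ contain one point of each antipodal pair. Replace $X$ by $Y$, and $F$ by the product of $(z-\alpha)/(1-\alpha)$ over $\alpha\in A(X)\setminus\{-1\}$. This polynomial has degree and parity $s-1$, and \eqref{pars} and Lemma \ref{key} hold for it. The $h_k$ with $k\le s-1$ and $k\equiv s-1\pmod 2$ add up to $\binom{m+s-2}{s-1}$.

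If $f_j\le0$ for some $j\equiv s-1\pmod 2$ with $e+2\le j\le s-1$, apply Lemma \ref{key} with $U=0$. Otherwise, note that $b_l(Y)=b_l(X)/4$ for even $l$. So \eqref{trace} holds for $Y$ and $k\in K$, because only even $l$ occur. Its terms have $i\ge t+1-k\ge e+2$, and the term with $i=t+1-k\le s-1$ is positive. Thus $f_k<1/|Y|$ for $k\in K$.

For $u\in\bigoplus_{k\in K}V_k$, the polynomial $u^2$ is even of degree less than $t$, so its sum over $Y$ is $|Y|\,\|u\|^2$. We conclude as in Theorem \ref{general}.
\end{proof}

\section{Bounds of $Q$-polynomial type for arbitrary sets}
Let $X\subset S^{m-1}$ be an $s$-distance set with strength $t\ge0$, and $n=|X|$. Define
\begin{align*}
C&=\{k\mid 0\le k\le s-1,\ f_k=f_{k+1}\},\\
C^*&=\{k\in C\mid f_k\ge1/n\}\cup\{k\in C\mid f_k>0,\ k>t/2\}.
\end{align*}
Our second main result contains \eqref{I2}.

\begin{theorem}\label{main2}
Every $s$-distance set $X$ in $S^{m-1}$ satisfies
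\[
|X|\le\binom{m+s-1}{s}+\sum_{k\in C^*}g_k .
\]
\end{theorem}
\begin{proof}
For $\varepsilon=\pm1$, let
\[
\Gamma_\varepsilon=\{\varphi:X\to\mathbb R^d\mid\gamma(x)\varphi(x)=\varepsilon\varphi(x)\text{ for all }x\in X\}.
\]
Each $\gamma(x)$ is a symmetric involution. Hence $\Gamma_1$ and $\Gamma_{-1}$ are orthogonal with respect to $[\,,]$, and their dimensions add up to $nd$.

Let $\varphi^{(k)}$ be the $\mathcal M_k$-component of $\varphi_k$, with $\varphi^{(-1)}=0$. For $\varphi\in\Gamma_\varepsilon$ and $q\in\mathcal M_{k-1}$, equation \eqref{rep} gives
\[
\langle\varphi_k,\gamma q\rangle=[\varphi,\gamma q]=\varepsilon[\varphi,q]=\varepsilon\langle\varphi^{(k-1)},q\rangle=\langle\varepsilon\gamma\varphi^{(k-1)},\gamma q\rangle .
\]
By Lemma \ref{mono},
\begin{equation}\label{split}
\varphi_k=\varphi^{(k)}+\varepsilon\gamma\varphi^{(k-1)} .
\end{equation}
Substituting this into \eqref{pars}, we find for $\varphi\in\Gamma_1$ and $\psi\in\Gamma_{-1}$ that
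\begin{equation}\label{orth}
0=[\varphi,\psi]=\sum_{k=0}^s(f_k-f_{k+1})\langle\varphi^{(k)},\psi^{(k)}\rangle .
\end{equation}

Let $C'=\{0,\dots,s\}\setminus C$ and $\mathcal N=\bigoplus_{k\in C'}\mathcal M_k$, and define $\pi(\varphi)=(\varphi^{(k)})_{k\in C'}\in\mathcal N$. We have $f_k\ne f_{k+1}$ for all $k\in C'$, including $k=s$. So the right side of \eqref{orth} defines a nondegenerate bilinear form on $\mathcal N$, for which $\pi(\Gamma_1)$ and $\pi(\Gamma_{-1})$ are orthogonal. Their dimensions therefore add up to at most $\dim\mathcal N$. With
\[
\Omega=(\Gamma_1\cap\ker\pi)\oplus(\Gamma_{-1}\cap\ker\pi),
\]
this gives
\begin{equation}\label{count}
nd\le d\sum_{k\in C'}g_k+\dim\Omega .
\end{equation}

It remains to bound $\dim\Omega$. Let $C^+=\{k\in C\mid f_k>0\}$, and put
\[
W=\bigoplus_{k\in C^+}(\mathcal M_k\oplus\gamma\mathcal M_k),\qquad U=\bigoplus_{k\in C^+\setminus C^*}\mathcal M_k .
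\]
Let $\varphi\in\Omega$. Applying \eqref{split} to its two summands shows that $\sum_{k=0}^s\varphi_k$ has components only in the spaces $\mathcal M_k\subset V_k^d$ and $\gamma\mathcal M_k\subset V_{k+1}^d$ with $k\in C$. Since $f_k=f_{k+1}$ for these $k$, we get $\sum_{f_k>0}\varphi_k\in W$.

Every $k\in C^+\setminus C^*$ satisfies $k\le t/2$ and $0<f_k<1/n$. By \eqref{exact}, Lemma \ref{key} applies to $U$, and it shows that $\Omega$ embeds in $W/U$. Hence
\[
\dim\Omega\le d\sum_{k\in C^+}g_k+d\sum_{k\in C^*}g_k .
\]
Together with \eqref{count} and $\sum_{k=0}^sg_k=\binom{m+s-1}{s}$, this proves the theorem.
\end{proof}

\begin{corollary}\label{corQ}
If $t\ge s-1$, then \eqref{I3} holds. In particular, if also $f_k\ne f_{k+1}$ for $t-s+2\le k\le s-1$, then
\begin{equation}\label{Q}
|X|\le\binom{m+s-1}{s}+\binom{m+t-s-2}{t-s-1}.
\end{equation}
\end{corollary}
\begin{proof}
The indices $0\le k\le t-s-1$ contribute at most $\binom{m+t-s-2}{t-s-1}$ to the sum in Theorem \ref{main2}. It suffices to show that $t-s$ and $t-s+1$ are not in $C^*$.

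If $0\le t-s\le s-1$, then $f_{t-s}=1/n>f_{t-s+1}$ by Lemma \ref{coef}, so $t-s\notin C$. If $k=t-s+1\le s-1$, then $k\le t/2$ and $f_k<1/n$, so $k\notin C^*$.
\end{proof}

\begin{corollary}
Let $X$ be any $s$-distance set in $S^{m-1}$, and let $0\le k\le s-1$. If $|X|>L(2s)-g_k$, then $f_k=f_{k+1}=\dots=f_s$. In particular,
\[
|X|\le\binom{m+s-1}{s}+\binom{m+s-3}{s-2}\qquad\text{unless}\qquad\sum_{\alpha\in A(X)}\alpha=-\frac{s}{m+2s-2}.
\]
\end{corollary}
\begin{proof}
We have $L(2s)=\binom{m+s-1}{s}+\sum_{i=0}^{s-1}g_i$. If $f_i\ne f_{i+1}$ for some $k\le i\le s-1$, then Theorem \ref{main2} gives $|X|\le L(2s)-g_i\le L(2s)-g_k$.

The polynomial $\Phi_i$ has the parity of $i$, and the leading coefficients of $\Phi_{s-1}$ and $\Phi_s$ have ratio $s/(m+2s-2)$. So the zeros of $F$ add up to $-(f_{s-1}/f_s)\,s/(m+2s-2)$. The second assertion is thus the case $k=s-1$.
\end{proof}

\section{Examples}\label{secEx}
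\begin{example}
Take the $16$ vectors $(\pm1,\dots,\pm1)/\sqrt5$ in $S^4$ with an even number of minus signs. They form a $2$-distance set with strength $3$, a case not covered by \eqref{NS1}. Since $L(4)-L(3)+L(2)=20-10+6$, this set attains \eqref{I1}. It also attains \eqref{Q}.
\end{example}

\begin{example}
The bounds \eqref{I1} and \eqref{Q} are attained by the $2025$-point set in $S^{21}$ with $s=3$ and $t=4$ described in \cite{NS}. For every $m\ge4$, they are attained by the $\binom{m+1}2$ normalized edge midpoints of a regular simplex, for which $s=t=2$.

For fixed $s\ge2$, the $s$-subsets of an $(m+1)$-set give an $s$-distance set in $S^{m-1}$ with $\binom{m+1}{s}=L(2s)-O(m^{s-1})$ points. So the order $m^{s-1}$ of the saving in Section 4 cannot be increased.
\end{example}

\begin{example}\label{ex27}
The tight $4$-design in $S^5$ has $27$ points and inner products $1/4$ and $-1/2$ \cite{DGS}. Deleting one point leaves a set with strength $0$, which attains \eqref{I1}. Deleting three points with mutual inner product $-1/2$ leaves a $2$-distance set with strength $1$ and $24>\binom72$ points. Hence the last sum in \eqref{I3} cannot be omitted when $t=s-1$.
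\end{example}

\begin{remark}
Two statements are not proved here. One is \eqref{I1} in the range $4m-13<t<2s-4$, where Theorem \ref{main1} has $L^*$ in place of $L(t)$. The other is \eqref{Q} for $s\le t\le2s-3$ with no hypothesis on the coefficients. In that range, Corollary \ref{corQ} leaves only the sets with $f_k=f_{k+1}>0$ for some $t-s+2\le k\le s-1$, and we know of no such set violating \eqref{Q}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BM} A. Barg and O. R. Musin, Bounds on sets with few distances, \emph{J. Combin. Theory Ser. A} 118 (2011), 1465--1474.
\bibitem{CGS} P. J. Cameron, J. M. Goethals and J. J. Seidel, Strongly regular graphs having strongly regular subconstituents, \emph{J. Algebra} 55 (1978), 257--280.
\bibitem{DM} M. Datta and S. Manna, A generalization of Gerzon's bound on spherical $s$-distance sets, arXiv:2110.00227.
\bibitem{DSS} R. Delanghe, F. Sommen and V. Sou\v cek, \emph{Clifford Algebra and Spinor-Valued Functions}, Kluwer, 1992.
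\bibitem{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977), 363--388.
\bibitem{DLY} V. Djaljapayan, Z.-Q. Liao and W.-H. Yu, Completion of equiangular line systems near the Gerzon bound, arXiv:2612.24102.
\bibitem{GY} A. Glazyrin and W.-H. Yu, Upper bounds for $s$-distance sets and equiangular lines, \emph{Adv. Math.} 330 (2018), 810--833.
\bibitem{MN} O. R. Musin and H. Nozaki, Bounds on three- and higher-distance sets, \emph{European J. Combin.} 32 (2011), 1182--1190.
\bibitem{Neu} A. Neumaier, New inequalities for the parameters of an association scheme, in \emph{Combinatorics and Graph Theory}, Lecture Notes in Math. 885, Springer, 1981, 365--367.
\bibitem{NSh} H. Nozaki and M. Shinohara, On a generalization of distance sets, \emph{J. Combin. Theory Ser. A} 117 (2010), 810--826.
\bibitem{NS} H. Nozaki and S. Suda, Bounds on $s$-distance sets with strength $t$, \emph{SIAM J. Discrete Math.} 25 (2011), 1699--1713; arXiv:1008.5383.
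\bibitem{XXY} Z. Xu, Z. Xu and W.-H. Yu, Bounds on antipodal spherical designs with few angles, arXiv:2007.13999.
\end{thebibliography}

\end{document}
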